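\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,mathrsfs,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ac}{{\mathscr A}}
\newcommand{\Bc}{{\mathscr B}}
\newcommand{\Dc}{{\mathscr D}}
\newcommand{\Ec}{{\mathscr E}}
\newcommand{\Ic}{{\mathscr I}}
\newcommand{\Jc}{{\mathscr J}}
\newcommand{\Rc}{{\mathscr R}}
\newcommand{\Tc}{{\mathscr T}}
\newcommand{\Yc}{{\mathscr Y}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bb}{\overline{b}}
\newcommand{\nat}{\natural}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
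\newcommand{\taut}{\widetilde{\tau}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\proof}{\noindent{\it Proof:} }
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}\medskip}

\begin{document}

\begin{center}
{\bf EXTENSIONS AND TRACES OF OPTIMAL DEGREE}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Perrot computed the connecting morphism of an algebra extension in periodic cyclic cohomology, and proved the corresponding index theorem, for classes that are given as traces on a power of an ideal. We remove this hypothesis. A finite formula with integer coefficients converts every even cyclic cocycle on the ideal into such a trace, and similarly in odd degree. The resulting index theorem makes no use of excision and holds for linearly split extensions over any commutative ring. If the bar homology of the ideal vanishes in its first $r$ degrees, a cocycle of degree $d$ on the ideal yields one of degree $d+1+2\lfloor (d+1)/(r+1)\rfloor$ on the quotient. In characteristic zero we prove that this degree is optimal for all $d$ and $r$. The two extreme cases are the bounds of Puschnigg and of Wodzicki.
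\end{abstract}

\section{Introduction}

Two boundary maps are attached to an extension of associative algebras
\begin{equation}
(E)\ :\ 0\to\Bc\to\Ec\to\Ac\to 0\ .
\end{equation}
One is the index map $\Ind_E:K_1(\Ac)\to K_0(\Bc)$. The other, in characteristic zero, is the connecting morphism $E^*:HP^i(\Bc)\to HP^{i+1}(\Ac)$ supplied by the excision theorem of Cuntz and Quillen \cite{CQ97}. Nistor \cite{Ni} proved that they are adjoint, and the work of Corti\~nas \cite{Co} gives the same compatibility in every degree of $K$-theory. Perrot \cite{P} found a simple formula for $E^*([\tau])$, and a direct proof of the adjunction, when $[\tau]$ is presented as a trace on a power of an ideal in a suitable lifting of $(E)$. One extends the trace linearly, which he calls a \emph{renormalization}, and takes the coboundary. Such a presentation always exists over $\mathbb C$, but in \cite{P} this is deduced from excision, with no construction and no bound on the degree of the result.

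The following is known about this degree when $\tau$ is a cyclic cocycle of degree $d$. Puschnigg \cite{Pu1} showed that $E^*([\tau])$ has a representative of degree $3d+3$, and that this is optimal for universal extensions. Meyer's proof of excision gives the same bound \cite{Me}, and split and invertible extensions are studied in \cite{Pu2}. At the other extreme, Wodzicki's theorem \cite{W} gives the degree $d+1$ when $\Bc$ is $H$-unital; see \cite{Br} for explicit formulas in the presence of local units.\\

In this article we construct the trace starting from an arbitrary cocycle, over an arbitrary commutative ground ring $k$, and we determine the optimal degree in the whole range between these two extremes. Call $\Bc$ \emph{$r$-unital} if the bar complex $\Bc\leftarrow\Bc^{\otimes 2}\leftarrow\cdots$ is contractible at its first $r$ terms (Definition \ref{dunit}). Every algebra is $0$-unital. Over a field, $1$-unital means $\Bc^2=\Bc$, and $H$-unital means $r$-unital for all $r$. Put
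\begin{equation}\label{nu}
\nu=d+1+2\Big\lfloor\frac{d+1}{r+1}\Big\rfloor\ .
\end{equation}
Suppose that $(E)$ has a $k$-linear splitting, which is automatic over a field, and that $\Bc$ is $r$-unital. Let $\Jc$ be the kernel of the multiplication map from the tensor algebra $T\Ac$ to $\Ac$. From a cyclic cocycle $\tau$ of even degree $d$ on $\Bc$ we build a trace $\taut$ on $\Jc^N$, where $2N-1=\nu$, by a finite formula with integer coefficients (Theorem \ref{tmain}, which also covers odd $d$). If $g$ is an invertible matrix over $\Ac$, and $Q,P$ are the canonical lifts of $g,g^{-1}$ to the tensor algebra, then
\begin{equation}\label{intro}
\langle[\tau],\Ind_E([g])\rangle=\taut\,\tr\big((1-QP)^N-(1-PQ)^N\big)\ .
\end{equation}
This is Theorem \ref{tind}. Thus every higher index is given by the classical parametrix formula for the Fredholm index. The result holds over $\mathbb Z$ and in positive characteristic, where the theorem of Cuntz and Quillen is not available.

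Over a field of characteristic zero, the renormalized coboundary of $\taut$ represents $E^*([\tau])$, so this class has degree at most $\nu$ (Theorem \ref{tcon}). For instance, when $\Bc^2=\Bc$ the bound $3d+3$ drops to $2d+1$ for even $d$ and to $2d+2$ for odd $d$. The value (\ref{nu}) cannot be improved: for every algebra $\Ac$ and every $r$ there is an extension with $r$-unital kernel in which, for all $d$, \emph{every} class of degree $\nu$ on $\Ac$ comes from a cocycle of degree $d$ on $\Bc$ (Theorem \ref{topt}). The new degree estimates are those with $1\leq r\leq d$. We make no claim of optimality in positive characteristic.\\

Several ingredients have a known origin. The description of cyclic cocycles by traces on powers of ideals is due to Connes \cite{C} and Quillen \cite{Q2}. Section \ref{scyc} replaces $\Ac$ by a differential graded algebra with $H_0=\Ac$. This idea comes from the $\odot$-ring of Land and Tamme \cite{LT}, and our description of the cyclic bicomplex as an $X$-complex is a variant of Quillen's \cite{Q1}. That high powers of an ideal in a free algebra behave like $H$-unital algebras is the key observation of \cite{CQ97}; see \cite{Mo} for general ground rings. We replace this asymptotic statement by an exact calculation in a truncated cobar algebra, carried out in section \ref{scob}. Sections \ref{scon} and \ref{sind} treat the connecting morphism and the index theorem, and section \ref{sopt} proves optimality.

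\section{Cyclic cocycles on an ideal}\label{scyc}

Let $k$ be a commutative ring. Algebras are over $k$ and need not have a unit, and $\Rc^+=k\oplus\Rc$ is the unitalization of $\Rc$. A DG algebra has a differential $\delta$ of degree $-1$, and is graded by the non-negative integers unless otherwise stated. We call this degree \emph{internal}. Commutators are graded, and ordinary algebras sit in degree zero.

The $X$-complex \cite{CQ95} of a DG algebra $\Rc$ consists of $X_0=\Rc$ and $X_1=\Omega^1\Rc/[\Rc,\Omega^1\Rc]$. Its boundary $\partial$ is given by the maps
$$
\nat\dd:X_0\to X_1\ ,\qquad \bb:X_1\to X_0\ ,\quad \bb(\nat x\dd y)=[x,y]\ .
$$
Here the universal derivation $\dd$ has internal degree zero, and $\partial$ commutes with $\delta$. An ideal $\Ic$ defines the Cuntz-Quillen filtration (with $\Ic^0=\Rc^+$)
\begin{align*}
F^{2n}_{\Ic}&:\quad \Ic^{n+1}+[\Ic^n,\Rc]\ \rightleftarrows\ \nat\Ic^n\dd\Rc\ ,\\
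F^{2n+1}_{\Ic}&:\quad \Ic^{n+1}\ \rightleftarrows\ \nat(\Ic^{n+1}\dd\Rc+\Ic^n\dd\Ic)\ .
\end{align*}
A \emph{trace on $\Ic^{n+1}$} is an even cocycle on $F^{2n+1}_{\Ic}$, that is, a linear form killing $[\Ic^{n+1},\Rc]+[\Ic^n,\Ic]$. Let $\XX(\Rc)$ be the complex with one column $X_{p\bmod 2}$ for each $p\geq 0$ and differential $D=\partial+(-1)^p\delta$. The map $\partial$ lowers the column by one and is omitted on column $0$. An element of internal degree $n$ in column $p$ has degree $n+p$.

The cyclic bicomplex $CC(\Bc)$ of an ordinary algebra has $\Bc^{\otimes(n+1)}$ in column $p\geq0$ and degree $n+p$, see \cite[\S 2.1]{L}. Its differential $D$ is $b+N_\la$ on even columns and $-b'+(1-\la)$ on odd columns. Here $\la$ is the signed cyclic permutation and $N_\la=1+\la+\dots+\la^n$; both $N_\la$ and $1-\la$ lower the column. A \emph{cyclic cocycle of degree $d$} is a cocycle of degree $d$ on $CC(\Bc)$. Those supported in column $0$ are the cyclic cocycles in the sense of Connes. There is a chain map
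$$
\pr:CC(\Bc)\to\XX(\Bc)
$$
of degree zero. On even columns it sends $x_0$ to $x_0$ and $(x_0,x_1)$ to $\nat x_0\dd x_1$. On odd columns it sends $x_0$ to $\nat\dd x_0$. It vanishes on all other tensors.\\

Now let $\Bc$ be an ideal in $\Ec$. Let $\Dc=\Dc(\Ec,\Bc)$ be the DG algebra generated by $\Ec$ and by symbols $\eta(x)$ of degree one, linear in $x\in\Bc$, with
\begin{equation}
e\,\eta(x)=\eta(ex)\ ,\qquad \delta\eta(x)=x\qquad (e\in\Ec)\ .
\end{equation}
Equivalently, $\Dc^+$ is the tensor algebra over $\Ec^+$ of the bimodule $\Bc\otimes\Ec^+$. Thus $\Dc_n=\Bc^{\otimes n}\otimes\Ec^+$ for $n\geq1$, and $\delta=b'$.

\begin{lemma}\label{lrho}
There are natural maps $\rho:\XX(\Dc)\to CC(\Bc)$ of degree $-1$ and $H:CC(\Bc)\to\XX(\Dc)$ of degree $+1$, such that $\rho$ vanishes in internal degree zero and
\begin{equation}\label{H}
\rho D=D\rho\ ,\qquad \rho H=1\ ,\qquad DH-HD=(-1)^t\,\pr\quad\mbox{in degree }t\ .
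\end{equation}
\end{lemma}
\proof For $c=(x_0,\dots,x_n)$ write $\eta_i=\eta(x_i)$ and
$$
H_0c=\eta_0\cdots\eta_n\ ,\quad H_1c=\nat\eta_0\cdots\eta_{n-1}\dd\eta_n\ ,\quad Gc=(-1)^{n-1}\nat\eta_0\cdots\eta_{n-1}\dd x_n\ ,
$$
with the convention $Gc=0$ when $n=0$. On an odd column put $H=H_1$. On an even column $p$ put $H=H_0+G$, where $Gc$ is placed in column $p+1$. Since the $\eta_i$ are odd,
$$
\bb H_1=H_0(1-\la)\ ,\qquad \nat\dd H_0=H_1N_\la\ .
$$
Next one has
$$
\delta H_0+\bb G=H_0b\ ,\qquad \delta H_1=H_1b'-G(1-\la)\ ,\qquad \delta G=-Gb\ ,
$$
the first two identities for $n\geq1$ and the third for $n\geq 2$. Indeed $\delta$ replaces $\eta_i$ by $(-1)^ix_i$, and $x_i\eta_{i+1}=\eta(x_ix_{i+1})$. This accounts for all terms except those at the right end, where one uses respectively
\begin{align*}
\eta_0\cdots\eta_{n-1}x_n&=\eta(x_nx_0)\eta_1\cdots\eta_{n-1}+[\eta_0\cdots\eta_{n-1},x_n]\ ,\\
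x_{n-1}\dd\eta_n&=\dd\eta(x_{n-1}x_n)-(\dd x_{n-1})\eta_n\ ,\\
x_{n-1}\dd x_n&=\dd(x_{n-1}x_n)-(\dd x_{n-1})x_n\ .
\end{align*}
In the excluded cases, $\delta H_0(x_0)=x_0$, $\delta H_1(x_0)=\nat\dd x_0$ and $\delta G(x_0,x_1)=\nat x_0\dd x_1$. This proves the last identity in (\ref{H}).

Divide $\XX(\Dc)$ by the subcomplex whose columns are $\Ec+[\Ec,\Dc]$ and $\nat\Dc^+\dd\Ec$. Because $\Dc^+$ is the tensor algebra of $\Bc\otimes\Ec^+$ over $\Ec^+$, each column of the quotient is identified with $\bigoplus_n\Bc^{\otimes(n+1)}$, by $H_0$ or by $H_1$. The subcomplex contains the images of $G$ and $\pr$. Hence $H$ induces an isomorphism from $CC(\Bc)$ to the quotient which commutes with $D$. Its inverse defines $\rho$. \cqfd

\section{Truncated cobar algebras}\label{scob}

Fix an algebra $\Ac$ and an integer $r\geq0$. Let $V_j$ be a copy of $\Ac^{\otimes j}$ in degree $j-1$, with elements written $[a_1|\dots|a_j]$. Let $\La=\La_r$ be the non-unital tensor algebra on $V=V_1\oplus\dots\oplus V_{r+2}$. For $2\leq j\leq r+3$ put
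\begin{multline}
\om_j(a_1,\dots,a_j)=\sum_{i=1}^{j-1}(-1)^{i-1}\big([a_1|\dots|a_ia_{i+1}|\dots|a_j]\\
-[a_1|\dots|a_i][a_{i+1}|\dots|a_j]\big)\ .
\end{multline}
Setting $\delta[a_1|\dots|a_j]=\om_j(a_1,\dots,a_j)$ for $2\leq j\leq r+2$ makes $\La$ a DG subalgebra of the usual cobar-bar resolution of $\Ac$. In particular every $\om_j$, including $\om_{r+3}$, takes its values in cycles. Let $\Ic$ be the kernel of the homomorphism $\La\to\Ac$ given by $[a]\mapsto a$. The parts of degree zero of $\La$ and $\Ic$ are the tensor algebra $\Tc=T\Ac$ and its ideal $\Jc$. Put
$$
C=\bigoplus_{j=2}^{r+2}\big(V_j\oplus\om_j(\Ac^{\otimes j})\big)\ ,\qquad Z=\om_{r+3}(\Ac^{\otimes(r+3)})\ ,\qquad W=C\oplus Z\ .
$$
The complex $C$ is contractible and $Z$ lies in degree $r+1$. The next lemma shows in particular that these sums are direct and that each $\om_j$ is injective.

\begin{lemma}\label{lfree}
Identify $\Ac^+$ with $k\oplus V_1$. Then multiplication is an isomorphism of complexes $\bigoplus_{l\geq0}\Ac^+\otimes W^{\otimes l}\to\La^+$. The terms with $l\geq w$ map onto $\Ic^w=\La^+W^w$.
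\end{lemma}
\proof Read a word in $V_1,\dots,V_{r+2}$ from the right. Split off the last letter if it is not $V_1$, and the last two letters otherwise, and repeat. This factors the word uniquely into blocks $V_j$ $(2\leq j\leq r+2)$ and $V_{j-1}V_1$ $(2\leq j\leq r+3)$, preceded by at most one letter $V_1$.

Order the words $V_{j_1}\cdots V_{j_s}$ first by $j_1+\dots+j_s$. For equal sums, look at the rightmost place where two words differ, and declare the word with the smaller index there to be the greater. This order is compatible with concatenation, and each word has finitely many predecessors. Now $\om_j(a_1,\dots,a_j)$ equals $\pm[a_1|\dots|a_{j-1}][a_j]$ plus smaller terms. So the multiplication map is triangular with diagonal entries $\pm1$, hence bijective.

Since $W\subset\Ic$ and $\La^+=\Ac^+\oplus\La^+W$, we get $\Ic=\La^+W$. Then $\Ic^w=\La^+W^w$ by induction. \cqfd

By the lemma, $\La^+$ is the direct sum of the subcomplexes $\Ac^+Z^l$ and $\La^+CZ^l$, $l\geq0$. Define $h:\La^+\to\La$ to be zero on the former, and on the latter put
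\begin{equation}\label{h}
h\big(x\,(\delta v)\,z\big)=(-1)^{|x|}\,x\,v\,z\ ,\qquad h(x\,v\,z)=0\ ,
\end{equation}
for $x\in\La^+$, $v\in V_j$ with $j\geq2$, and $z\in Z^l$. Then $h$ preserves the powers of $\Ic$, and $\delta h+h\delta=1$ on each $\La^+CZ^l$. Two consequences will be used:
\begin{itemize}
\item[(a)] $\delta h+h\delta=1$ on $\Ic^w$ in degrees $<w(r+1)$.
\item[(b)] The homology of $\La^+$ is $\bigoplus_{l\geq0}\Ac^+Z^l$. That of $\La^+/\Ic^w$ is $\bigoplus_{l<w}\Ac^+Z^l$, which lies in degrees $\leq(w-1)(r+1)$.
\end{itemize}
The upper bound on the degree comes from (a), and its optimality from (b).\\

Since $\La$ is free, $x\otimes v\mapsto\nat x\dd v$ identifies $\La^+\otimes V$ with $X_1(\La)$, and $\Ic^w\otimes V$ with $\nat\Ic^w\dd\La$. For $w\geq1$ let $\KK_w\subset\XX(\La)$ consist of
\begin{equation}
\Ic^{w+l}\ \mbox{ in column }2l\ ,\qquad \Ic^{w+l}\otimes V\ \mbox{ in column }2l+1\ .
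\end{equation}
This is a subcomplex, because $\nat\dd(\Ic^{n})\subset\nat\Ic^{n-1}\dd\La$. Write $D=D'+D''$, where $D'$ is $\delta$ on even columns and $-\delta\otimes1$ on odd columns. Let $h$ act on the odd columns as $-h\otimes1$. Each term of $D''$ either lowers the column, or keeps an odd column and lowers the index $j$ of the last factor $V_j$. Hence the sum
\begin{equation}\label{hh}
\hh=\sum_{i\geq0}h\,(-D''h)^i
\end{equation}
is finite in each degree. It defines an operator of degree one on $\XX(\La)$ which preserves $\KK_w$.

\begin{lemma}\label{lhh}
One has $D\hh+\hh D=1$ on $\KK_w$ in degrees $<w(r+1)$.
\end{lemma}
\proof This is the standard perturbation argument. We have $\hh=h(1+D''h)^{-1}=(1+hD'')^{-1}h$. From $D^2=D'^2=0$ we get $DD''+D''D=D''^2$. By (a), $D'h+hD'=1$ in the degrees considered. Therefore
\begin{align*}
(1+hD'')(D\hh+\hh D)(1+D''h)&=Dh+hD+hD''^2h\\
&=(1+hD'')(1+D''h)\ ,
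\end{align*}
and both outer factors are invertible on $\KK_w$. \cqfd

It remains to map $\La$ to the algebra $\Dc$ of section \ref{scyc}.

\begin{definition}\label{dunit}
An algebra $\Bc$ is \emph{$r$-unital} if there are linear maps $s_n:\Bc^{\otimes n}\to\Bc^{\otimes(n+1)}$, $1\leq n\leq r$, such that $b's_1=1$ and $b's_n+s_{n-1}b'=1$ for $2\leq n\leq r$.
\end{definition}
Over a field this means that $\mathrm{Tor}_i^{\Bc^+}(k,\Bc)=0$ for $0\leq i<r$.

\begin{lemma}\label{ltheta}
Let $(E)$ be an extension with linear splitting $\si:\Ac\to\Ec$ and $r$-unital kernel. There is a homomorphism of DG algebras $\theta:\La_r\to\Dc(\Ec,\Bc)$ such that
\begin{equation}\label{theta}
\theta[a]=\si(a)\ ,\qquad\theta[a|a']=\eta\big(\si(aa')-\si(a)\si(a')\big)\ .
\end{equation}
\end{lemma}
\proof Formula (\ref{theta}) defines $\theta$ on $\La_0$. Let $1\leq n\leq r$ and suppose $\theta$ is defined on $\La_{n-1}$. Then $z=\theta\om_{n+2}(a_1,\dots,a_{n+2})$ is a cycle in $\Dc_n$. Its image $\bar z$ in $\Bc^{\otimes n}\otimes(\Ec^+/\Bc^+)=\Bc^{\otimes n}\otimes\Ac$ is a cycle for $b'\otimes1$. Put $z'=(s_n\otimes\si)\bar z$. Then $z-\delta z'$ is a cycle in $\Bc^{\otimes n}\otimes\Bc^+$. Let $u$ be its component in $\Bc^{\otimes(n+1)}$. The cycle $z-\delta z'-(-1)^n\delta(u\otimes1)$ lies in $\Bc^{\otimes n}\otimes1$, on which $\delta$ is injective, so it is zero. We can therefore set $\theta[a_1|\dots|a_{n+2}]=z'+(-1)^nu\otimes1$. \cqfd

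\section{Connecting morphism}\label{scon}

In this section and the next, $(E)$ has a linear splitting $\si$ and an $r$-unital kernel, and $\tau$ is a cyclic cocycle of degree $d\geq0$ on $\Bc$. We denote by $\si_*:\Tc\to\Ec$ the homomorphism induced by $\si$. It maps $\Jc$ to $\Bc$. Put
\begin{equation}
w=\Big\lfloor\frac{d+1}{r+1}\Big\rfloor+1\ ,\qquad N=w+\Big\lfloor\frac d2\Big\rfloor\ .
\end{equation}
Then $w(r+1)>d+1$. The integer $\nu$ of (\ref{nu}) equals $2N-1$ for even $d$ and $2N$ for odd $d$.

\begin{definition}
Regard the part of parity $d$ of $X(\Tc)$ as the part of internal degree zero in column $d$ of $\XX(\La)$. On this space define the cochain
\begin{equation}\label{formula}
\taut_R=(-1)^d\ \tau\circ\rho\circ\theta\circ\hh\ .
\end{equation}
Let $\taut$ be its restriction to $F^\nu_{\Jc}X(\Tc)$.
\end{definition}
Thus $\taut_R$ is a renormalization of $\taut$ in the sense of \cite{P}. It is a finite sum, with integer coefficients, of values of $\tau$ on expressions built from products and from the maps $\si,s_1,\dots,s_r$.

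\begin{theorem}\label{tmain}
Over any commutative ring, $\taut$ is a cocycle on $F^\nu_{\Jc}X(\Tc)$. In particular, for even $d$ it is a trace on $\Jc^N$. Moreover the cyclic cocycles $\taut\circ\pr$ and $\tau\circ\si_*$ on the algebra $\Jc^{N+1}$ are cohomologous.
\end{theorem}
\proof By Lemma \ref{lrho}, $\psi=\tau\rho\theta$ is a cocycle of degree $d+1$ on $\XX(\La)$ which vanishes in internal degree zero. By Lemma \ref{lhh},
\begin{equation}\label{psi}
\psi=\psi\hh D\quad\mbox{on }\KK_w\ .
\end{equation}
Let $y\in\KK_w$ lie in column $d+1$ and have internal degree zero. Then (\ref{psi}) gives $\taut(\partial y)=\pm\psi(y)=0$. For odd $d$ these elements $y$ make up $\Jc^{N+1}$. Since $\nat\dd$ kills commutators, $\taut$ is then a cocycle on $F^{2N}_{\Jc}$.

For even $d$ they make up $\nat\Jc^N\dd\Tc$, and it remains to prove $\taut([x,x'])=0$ for $x\in\Jc^{N-1}$ and $x'\in\Jc$. Put $\xi=h(x')\in\Ic$, so that $\delta\xi=x'$, and place $\nat x\dd\xi$ in column $d+1$. Then $D(\nat x\dd\xi)=[x,\xi]-\nat x\dd x'$, whence $\psi([x,\xi])=0$. The element $[x,\xi]$ of column $d$ lies in $\Ic^N$, hence in $\KK_w$, and $D[x,\xi]=[x,x']$. So (\ref{psi}) gives $\taut([x,x'])=\psi([x,\xi])=0$.

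For the last assertion, note that $h(x\,\om_2(a,a'))=x[a|a']$ for $x\in\Tc^+$. Thus $h$ is left $\Tc$-linear on $\Jc$, and $\eta(x)\mapsto h(x)$ defines a DG homomorphism
\begin{equation}\label{iota}
\iota:\Dc(\Tc,\Jc)\to\La
\end{equation}
which is the identity on $\Tc$. By (\ref{theta}), $\theta\iota$ is the map $\Dc(\Tc,\Jc)\to\Dc(\Ec,\Bc)$ induced by $\si_*$. Let $c\in CC(\Jc^{N+1})$ have degree $d$. The chain $\iota Hc$ occupies columns $\leq d$, and its components lie in $\Ic^{N+1}$ or in $\nat\La^+\dd(\Ic^{N+1})\subset\nat\Ic^N\dd\La$. So it belongs to $\KK_w$. Using (\ref{H}) and (\ref{psi}),
$$
\tau(\si_*c)=\psi(\iota Hc)=\psi\hh\,\iota DHc=(\psi\hh\iota H)(Dc)+\taut(\pr\,c)\ ,
$$
as required. \cqfd

For $d=0$ the formula gives $\taut=\tau\si_*$. For $r=0$ and a cyclic one-cocycle in the sense of Connes it gives, with $\si_*$ understood,
$$
\taut(\nat x\om\,\dd a)=\tau(x,\om a)-\tau(ax,\om)\ ,\qquad x\in\Jc^2\ ,\ \om\in\om_2(\Ac^{\otimes2})\ ,\ a\in V_1\ .
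$$

Suppose now that $k$ is a field of characteristic zero. We write $HP^{[n]}(\Ac)$ for the image of $HC^n(\Ac)$ in periodic cyclic cohomology, and recall two facts. First, a surjection with nilpotent kernel induces an isomorphism on $HP^*$ \cite{G,CQ95}. Hence a cocycle $\varphi$ on $X(\Tc)$ which vanishes on some $F^n_{\Jc}$ represents a class over $\Ac$, namely that of $\varphi\circ\pr$ in $HP^*(\Tc/\Jc^l)\cong HP^*(\Ac)$ for large $l$. Second, the classes represented by cocycles of parity $n$ vanishing on $F^n_{\Jc}$ are exactly the elements of $HP^{[n]}(\Ac)$ \cite{CQ95}.

\begin{theorem}\label{tcon}
Over a field of characteristic zero, the cocycle $\taut_R\partial$ represents $E^*([\tau])$. Consequently, if $\Bc$ is $r$-unital,
\begin{equation}\label{incl}
E^*\big(HP^{[d]}(\Bc)\big)\subset HP^{[\nu]}(\Ac)\ .
\end{equation}
\end{theorem}
\proof Consider the extension $0\to\Jc^{N+1}\to\Tc\to\Tc/\Jc^{N+1}\to0$ and its relative complex, the kernel of $CC(\Tc)\to CC(\Tc/\Jc^{N+1})$. The map $\pr$ sends this complex into $F^{2N+1}_{\Jc}\subset F^\nu_{\Jc}$. So the cochain $\taut_R\pr$ restricts to a relative cocycle. By Theorem \ref{tmain}, its further restriction to $\Jc^{N+1}$ has the class of $\tau\si_*$. By definition of the connecting morphism, the image of this class is represented by the coboundary $\taut_R\partial\,\pr$. Finally $\si_*$ maps our extension to $(E)$, and the first claim follows by naturality. The second holds because $\taut_R\partial$ vanishes on $F^\nu_{\Jc}$. \cqfd

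\section{Index theorem}\label{sind}

We return to an arbitrary commutative ring $k$, and take $d=2m$ even. The pairing of $\tau$ with $K_0(\Bc)$ is defined by the integral Chern character $\ch:K_0(\Bc)\to HC_{2m}(\Bc)$, see \cite[\S8.3]{L}. We only need two of its properties. It is natural, and for a difference of idempotents $[e]-[p]$ its component in column $2m$ is $\tr(e-p)$ modulo commutators. This normalization agrees with the one in \cite{P}.

Let $g$ be an invertible matrix over $\Ac^+$ such that $u=g-1$ and $v=g^{-1}-1$ have entries in $\Ac$. Consider the matrices $Q=1+[u]$ and $P=1+[v]$ over $\Tc^+$. Writing $\om=\om_2$, one has
\begin{equation}\label{PQ}
1-QP=\om(u,v)\ ,\qquad 1-PQ=\om(v,u)\ .
\end{equation}
Hence $Q$ defines an invertible lifting $\hat g$ of $g$ over the $\Jc$-adic completion of $\Tc$. Following Connes \cite{C}, put $\varphi=\varphi^+-\varphi^-$, where
\begin{align*}
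\varphi^+(a_0,\dots,a_\nu)&=\taut\big(\om(a_0,a_1)\,\om(a_2,a_3)\cdots\om(a_{\nu-1},a_\nu)\big)\ ,\\
\varphi^-(a_0,\dots,a_\nu)&=\varphi^+(a_1,\dots,a_\nu,a_0)\ .
\end{align*}
We write $\#\tr$ for the extension of a cochain to matrices.

\begin{theorem}\label{tind}
Let $(E)$ be a linearly split extension over a commutative ring, with $r$-unital kernel $\Bc$, and let $\tau$ be any cyclic cocycle of even degree $d$ on $\Bc$. Then $\varphi$ is a cyclic cocycle of degree $\nu$ on $\Ac$ in the sense of Connes, and for every $[g]\in K_1(\Ac)$
\begin{align}
\langle[\tau],\Ind_E([g])\rangle&=\taut\,\tr\big((1-QP)^N-(1-PQ)^N\big)\label{i1}\\
&=\taut_R\partial\#\tr\,(\hat g^{-1}\dd\hat g)\label{i2}\\
&=\varphi\#\tr\,(g-1,g^{-1}-1,\dots,g-1,g^{-1}-1)\ .\label{i3}
\end{align}
\end{theorem}
\proof Put $\alpha=1-QP$ and $\beta=1-PQ$. From $\alpha Q=Q\beta$ one gets
$$
(\alpha^j-\beta^j)-(\alpha^{j+1}-\beta^{j+1})=[Q,\beta^jP]\ .
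$$
Since $\taut$ is a trace on $\Jc^N$, the value $\taut\,\tr(\alpha^j-\beta^j)$ does not depend on $j\geq N$.

Take $j>N$ and set $P'=(1+\beta+\dots+\beta^{j-1})P$. Then $1-QP'=\alpha^j$ and $1-P'Q=\beta^j$. The usual construction of the index map, with the convention of \cite[\S4]{P}, applied to the lifts $\si_*Q$ and $\si_*P'$, gives $\Ind_E([g])=\si_*([e]-[p])$ with the idempotents
$$
e=\begin{pmatrix}1-\beta^{2j}&P'(1+\alpha^j)\alpha^j\\ \alpha^jQ&\alpha^{2j}\end{pmatrix}\ ,\qquad p=\begin{pmatrix}1&0\\0&0\end{pmatrix}\ .
$$
The entries of $e-p$ lie in $\Jc^{N+1}$, so $[e]-[p]\in K_0(\Jc^{N+1})$. By Theorem \ref{tmain} we may pair this class with $\taut\circ\pr$ instead of $\tau\si_*$. The result is $\taut\,\tr(e-p)=\taut\,\tr(\alpha^{2j}-\beta^{2j})$, which proves (\ref{i1}). For large $j$ the right side of (\ref{i2}) equals $\taut_R\tr[P',Q]=\taut\,\tr(\alpha^j-\beta^j)$. Formula (\ref{i3}) follows from (\ref{PQ}).

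It remains to check that Connes' argument for $\varphi$ needs no denominators. By the trace property $\varphi^+$ is invariant under rotation by two places, so $\varphi$ is cyclic. Put $t_i=\taut\big([a_i]\,\om(a_{i+1},a_{i+2})\cdots\om(a_{i-2},a_{i-1})\big)$, with indices modulo $2N+1$. The identity
$$
\om(a_0a_1,a_2)-\om(a_0,a_1a_2)=[a_0]\,\om(a_1,a_2)-\om(a_0,a_1)[a_2]
$$
shows that $b\varphi^+$ and $b\varphi^-$ take the same value on $(a_0,\dots,a_{2N})$, namely $t_0-t_{2N}+\varphi^+(a_{2N}a_0,a_1,\dots,a_{2N-1})$. \cqfd

Over $\mathbb C$, Theorem \ref{tcon} and formula (\ref{i2}) give the identity
$$
\langle[\tau],\Ind_E([g])\rangle=\sqrt{2\pi i}\,\langle E^*([\tau]),[g]\rangle
$$
of \cite{Ni,P}, in the normalization of \cite{P}, with an explicit right side for every class.

\begin{remark}\textup{In characteristic zero the Jones-Goodwillie character comes from a natural map of non-connective spectra \cite{Co}, so it commutes with the boundary maps of the relative long exact sequences. By Theorem \ref{tcon}, the same cocycle $\taut_R\partial$ therefore computes the pairing of $[\tau]$ with the boundary of any element of $K_i(\Ac)$, $i\in\mathbb Z$. Over a general ring we do not claim that the index factors through $HP_1(\Ac)$. Indeed the pairing of $\varphi$ with the usual Chern character of $g$ is $\pm(N-1)!$ times the expression (\ref{i3}).}
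\end{remark}

\section{Optimality}\label{sopt}

From now on $k$ is a field of characteristic zero. We first show that every class in $HP^{[\nu]}(\Ac)$ comes from a closed graded trace of degree $d+1$ on $\La_r$. We then transfer this trace to an extension of ordinary algebras.

Put $\QQ_w=\XX(\La)/\KK_w$, where $w\geq1$ is now arbitrary. A cocycle of degree $t$ on $\QQ_w$ restricts, in internal degree zero, to a cocycle on $X(\Tc)$ vanishing on some $F^n_{\Jc}$. This gives maps $H^t(\QQ_w)\to HP^t(\Ac)$, compatible as $w$ grows. For large $w$ one has $H^t(\QQ_w)=H^t(\XX(\La))$ by Lemma \ref{lhh}. We obtain a map
$$
\chi:H^t(\XX(\La_r))\to HP^t(\Ac)\ .
$$
The class $\chi(\psi)$ does not change if $\psi$ is restricted to $\La_0\subset\La_r$. Nor does it change if $\psi$ is composed with the operator $S$ which shifts the columns two places to the left. For $\psi=\tau\rho\theta$ as in section \ref{scon}, the cocycle $\psi-\psi\hh D$ vanishes on $\KK_w$ for large $w$ and restricts to $(-1)^{d+1}\taut_R\partial$. So Theorem \ref{tcon} reads
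\begin{equation}\label{chi}
\chi(\tau\rho\theta)=(-1)^{d+1}E^*([\tau])\ .
\end{equation}

We use two more facts from \cite{CQ95}. The $X$-complex of a non-unital tensor algebra is exact. A homomorphism between quasi-free extensions of $\Ac$, inducing the identity on $\Ac$, gives a quasi-isomorphism of the quotients $X/F^n$ for every $n$.

\begin{lemma}\label{lext}
Every class in $HP^{[n]}(\Ac)$ is the image under $\chi$ of a cocycle of degree $n$ on $\QQ_1$.
\end{lemma}
\proof Apply the two facts to the inclusion $\Tc\subset T(\Ac\oplus U)$, where the vector space $U$ maps to zero in $\Ac$. They show that the $X$-complex of $T(\Ac\oplus U)$ and all its subcomplexes $F^i$ are exact in each positive degree with respect to $U$. These are complexes of homogeneous polynomial functors of $U$. Their exactness is thus a statement about representations of symmetric groups, and it persists for graded $U$. Taking $U=V_2\oplus\dots\oplus V_{r+2}$, we find that $X(\La)$ and all $F^i_{\Ic}$ are $\partial$-exact in positive internal degree.

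By Lemma \ref{lfree}, $\Ic$ is a free left $\La^+$-module, so $\Ic^{l+1}=\Ic\otimes_{\La^+}\dots\otimes_{\La^+}\Ic$. Hence the graded cyclic permutation $\gamma$ of the factors acts on $U_l=\Ic^{l+1}/[\Ic^{l+1},\La]$, with $\gamma^{l+1}=1$, and there is a well-defined map
$$
\mu:U_l\to X_1(\La)/\nat\Ic^{l+1}\dd\La\ ,\qquad \mu(x_0\cdots x_l)=\nat x_0\cdots x_{l-1}\dd x_l\ .
$$
Its image is that of the odd part of $F^{2l+1}_{\Ic}$. On $U_l$ one has $\bb\mu=1-\gamma$ and $\nat\dd=\mu(1+\gamma+\dots+\gamma^l)$. Enlarge $\KK_1$ to a subcomplex $\KK'$ by putting the preimage of $\mu(1-\gamma)U_l$ in column $2l+1$. Column $2l$ remains $\Ic^{l+1}$. The decomposition $U_l=\Ker(1-\gamma)\oplus(1-\gamma)U_l$ has two consequences:
\begin{itemize}
\item the odd part of $F^{2l+1}_{\Ic}$ is the sum of $\nat\dd(\Ic^{l+1})$ and column $2l+1$ of $\KK'$;
\item an element of that column killed by $\bb$ lies in $\nat\Ic^{l+1}\dd\La$, the odd part of $F^{2l+2}_{\Ic}$.
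\end{itemize}
Fix a positive internal degree. Prolong the corresponding rows of $\XX(\La)$ and $\KK'$ to the columns $p<0$, in both cases by the full spaces $X_{p\bmod2}$. The first row is exact. The second is exact at column $2l\geq0$ by the first point and the exactness of $F^{2l+1}_{\Ic}$. It is exact at column $2l+1>0$ by the second point and the exactness of $F^{2l+2}_{\Ic}$. It is exact at negative columns because $\Ic=\La$ in positive degree.

Hence all rows of positive internal degree in $\XX(\La)/\KK'$ are exact, and every cocycle on the row of degree zero extends to the whole complex. Now represent the given class by a cocycle of parity $n$ on $X(\Tc)$ vanishing on $F^n_{\Jc}$, and place it in column $n$. It vanishes on $\KK'$ there. Extend it, and pull the extension back to $\QQ_1$. \cqfd

\begin{proposition}\label{ptrace}
Every class in $HP^{[\nu]}(\Ac)$ is of the form $\chi(\psi)$, where $\psi$ is a $\delta$-closed graded trace of degree $d+1$ on $\La_r$, viewed as a cocycle supported in column $0$.
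\end{proposition}
\proof The shift $S$ maps $\QQ_w$ onto $\QQ_{w+1}$. Its kernel consists of the first two columns, $\La/\Ic^w$ and $(\La^+/\Ic^w)\otimes V$. Filter the second one by the index of $V_j$. Since $V$ lies in degrees $\leq r+1$, property (b) shows that the homology of this kernel lies in degrees $\leq w(r+1)+1$. Therefore
$$
S:H^{t-2}(\QQ_{w+1})\to H^t(\QQ_w)\quad\mbox{is onto for }t\geq w(r+1)+2\ .
$$
Let $j=\lfloor(d+1)/(r+1)\rfloor$, so that $\nu=d+1+2j$. Start from a class in $H^\nu(\QQ_1)$ given by Lemma \ref{lext}. Apply the surjectivity for $w=1,\dots,j$ with $t=\nu-2(w-1)$. This is allowed because $t\geq d+3\geq j(r+1)+2$. We reach a class in $H^{d+1}(\QQ_{j+1})$ with the same image under $\chi$. Finally, the rows of $\XX(\La)$ are resolutions of $\La/[\La,\La]$, so every cohomology class of $\XX(\La)$ contains a closed graded trace. \cqfd

The extension below is obtained by adjoining contractible complexes, a device familiar from the theory of DG quotients \cite{D}.

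\begin{theorem}\label{topt}
Let $\Ac$ be any algebra over a field of characteristic zero, and let $r\geq0$. There is an extension $(E)$ of $\Ac$ with $r$-unital kernel $\Bc$ such that, for every $d\geq0$,
$$
E^*\big(HP^{[d]}(\Bc)\big)=HP^{[\nu]}(\Ac)\ ,\qquad \nu=d+1+2\Big\lfloor\frac{d+1}{r+1}\Big\rfloor\ .
$$
\end{theorem}
\proof By (\ref{incl}), (\ref{chi}) and Proposition \ref{ptrace}, it suffices to find an extension with $r$-unital kernel and the following property. For every closed graded trace $\psi$ of degree $d+1$ on $\La_r$, there is a cyclic cocycle $\tau$ of degree $d$ on $\Bc$ such that $\tau\rho\theta$ and $\psi$ are cohomologous on $\XX(\La_0)$.

Observe that the closed graded traces of degree $d+1$ on $\Dc(\Ec,\Bc)$ are exactly the maps $\tau\rho$, with $\tau$ a cyclic cocycle in the sense of Connes. For $r=0$ we take the extension $0\to\Jc\to\Tc\to\Ac\to0$. The map (\ref{iota}) satisfies $\iota\theta=1$, so we can define $\tau$ by $\tau\rho=\psi\iota$. Assume from now on that $r\geq1$. Write $\La=\La_r$, $\La'=\La_{r-1}$ and $\Ic'=\Ker(\La'\to\Ac)$.\\

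\emph{The extension.} Let $Y=Y^0\oplus\dots\oplus Y^r$, where $Y^0$ is $k$ in degree zero and, for $i\geq1$, $Y^i$ is the contractible complex $k\to k$ in degrees $i$ and $i-1$. Let $M=\mathrm{End}_k(Y)$, and let $e_i\in M$ be the projection onto $Y^i$. The homology of $M$ is $k$, spanned by the class of $e_0$, which is also the class of $1$. Consider the $\mathbb Z$-graded DG algebras
$$
\Gamma'=M\otimes(\La')^+\ \subset\ \Gamma=M\otimes\La^+\ .
$$
One has $H_0(\Gamma')=\Ac^+$. Let $\Ec$ be the algebra of cycles of degree zero in $\Gamma'$ whose class lies in $\Ac$, and let $\Bc$ be the ideal of boundaries. Then $\Ec^+$ is the algebra of all cycles of degree zero. We get an extension of $\Ac$, with splitting $\si(a)=e_0\otimes[a]$.\\

\emph{The kernel is $r$-unital.} The algebra $\Ec^+$ consists of the chain endomorphisms of the right $\La'$-module $\Yc=Y\otimes(\La')^+$, and $\Bc$ of the null-homotopic ones. For $i\geq1$ we have $e_i\in\Bc$. So $\Bc e_i=\Bc^+e_i$ is a projective left $\Bc^+$-module, and $k\otimes_{\Bc^+}\Bc e_i=0$. Evaluation on the generator of degree $i$ of $Y^i$ identifies $\Bc e_i$ with the component $\Yc_i$ of degree $i$. In the same way $\Bc e_0$ is identified with $\delta\Yc_1$. By (b) applied to $\La'$, the homology of $\Yc$ vanishes in degrees $1,\dots,r-1$. Hence
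$$
\Yc_r\to\dots\to\Yc_1\to\delta\Yc_1\to0
$$
is exact. Thus $\Bc=\bigoplus_i\Bc e_i$ has a projective resolution whose first $r$ terms are killed by $k\otimes_{\Bc^+}-$. It follows that $\mathrm{Tor}_i^{\Bc^+}(k,\Bc)=0$ for $i<r$.\\

\emph{A null-homotopy.} Choose a resolution $L\to\Bc$ by free left $\Ec^+$-modules. We may assume that $L_0$ has a direct summand $\Ec^+\otimes\Ac^{\otimes2}$ whose generators $\ell(a,a')$ map to $e_0\otimes\om_2(a,a')$. Let $\varepsilon:L\to\Bc\subset\Gamma'$ be the augmentation. We claim that there is an $\Ec^+$-linear map $\kappa:L\to\Gamma$ of degree one with
\begin{equation}\label{kappa}
\delta\kappa+\kappa\delta=\varepsilon\ ,\qquad \kappa\,\ell(a,a')=e_0\otimes[a|a']\ .
\end{equation}
The complex $M\otimes\Ac^+$ has homology only in degree zero, and the composite of $\varepsilon$ with $\Gamma'\to M\otimes\Ac^+$ is zero on homology. So this composite is null-homotopic. Lifting the homotopy to $\Gamma'$, we see that $\varepsilon$ is homotopic to a map with values in $M\otimes\Ic'$.

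By Lemma \ref{lfree}, $\Ic'=(\La')^+W'$, where the space $W'$ attached to $\La'$ is contained in the contractible complex $C$ attached to $\La$. Hence the operator $h$ of $\La$ gives a null-homotopy $1\otimes h$ of the inclusion $M\otimes\Ic'\to\Gamma$. It is $\Ec^+$-linear by (\ref{h}). This yields a map $\kappa$ satisfying the first equation of (\ref{kappa}).

The difference $\kappa\ell(a,a')-e_0\otimes[a|a']$ is a cycle of degree one, and $H_1(\Gamma)=0$ by (b) since $r\geq1$. So this difference equals $\delta\zeta\ell(a,a')$ for an $\Ec^+$-linear map $\zeta:L_0\to\Gamma_2$. Replacing $\kappa$ by $\kappa-\delta\zeta+\zeta\delta$ proves the claim.\\

\emph{The cocycle.} Define $\Dc(\Ec,L)$ like $\Dc(\Ec,\Bc)$, with generators $\eta(x)$ of degree $|x|+1$ for $x\in L$, and $\delta\eta(x)=\varepsilon(x)-\eta(\delta x)$. There are DG homomorphisms
$$
\theta_L:\La_0\to\Dc(\Ec,L)\ ,\qquad \varepsilon_*:\Dc(\Ec,L)\to\Dc(\Ec,\Bc)\ ,\qquad \kappa_*:\Dc(\Ec,L)\to\Gamma\ .
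$$
The first sends $[a]$ to $\si(a)$ and $[a|a']$ to $\eta(\ell(a,a'))$. The other two are the identity on $\Ec$ and send $\eta(x)$ to $\eta(\varepsilon x)$ and to $\kappa(x)$ respectively. On $\La_0$ we have $\varepsilon_*\theta_L=\theta$, and $\kappa_*\theta_L(x)=e_0\otimes x$ by (\ref{kappa}).

The quotient of $\Dc(\Ec,L)$ by $\Ec$ and by commutators is the sum, over $s\geq1$, of the cyclic coinvariants of $\eta(L)^{\otimes s}$. The same holds with $\Bc$ in place of $L$. Filter by $s$. Since $L\to\Bc$ is a quasi-isomorphism and $k$ has characteristic zero, $\varepsilon_*$ induces a quasi-isomorphism of these quotients.

Let $\mathrm{str}$ be the supertrace of $M$. Then $(\mathrm{str}\otimes\psi)\kappa_*$ is a closed graded trace of degree $d+1$ on $\Dc(\Ec,L)$. By the preceding paragraph it is cohomologous to $\tau\rho\,\varepsilon_*$ for some cyclic cocycle $\tau$ of degree $d$ on $\Bc$. Compose with $\theta_L$ and use $\mathrm{str}(e_0)=1$. This shows that $\psi$ and $\tau\rho\theta$ are cohomologous on $\XX(\La_0)$. \cqfd

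The degree $\nu$ is needed even if one only wants to compute indices.

\begin{corollary}
Let $k=\mathbb C$, let $r\geq0$ and let $d$ be even. There are an extension with $r$-unital kernel $\Bc$, a cyclic cocycle $\tau$ of degree $d$ on $\Bc$ and a class $[g]\in K_1(\Ac)$ such that $\langle[\tau],\Ind_E([g])\rangle\neq0$, whereas every odd cyclic cocycle of degree $<\nu$ on $\Ac$ pairs trivially with $[g]$. In particular the exponent $N$ in (\ref{i1}) cannot be lowered by any choice of trace.
\end{corollary}
\proof Let $\Ac$ be the algebra of polynomial functions on the odd sphere $S^\nu$. Let $g$ be the Bott element, given by Clifford multiplication. By the computation of cyclic homology for smooth algebras \cite[\S3.4]{L}, $HP_1(\Ac)$ is the de Rham group $H^\nu(S^\nu)$. It injects into $HC_\nu(\Ac)$ and maps to zero in $HC_n(\Ac)$ for odd $n<\nu$. The Chern character of $g$ is a non-zero element of this group. Hence $[g]$ pairs non-trivially with some class in $HP^{[\nu]}(\Ac)$, and trivially with all cocycles of lower degree. By Theorem \ref{topt} that class has the form $E^*([\tau])$, and Theorem \ref{tind} shows that the index is non-zero.

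Finally, suppose that a trace on $\Jc^{n}$ with $1\leq n<N$ satisfied (\ref{i1}) with exponent $n$. The coboundary of any renormalization would represent a class in $HP^{[2n-1]}(\Ac)$. By the computation that proves (\ref{i2}), this class would pair non-trivially with $[g]$, which is impossible. \cqfd

\end{document}
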